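\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathbf{Sym}}

\title{Peak algebras of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which finite Coxeter groups have peak algebras. We enlarge Petersen's commutative peak algebra of type B from dimension $n+1$ to dimension $2n$, and construct a commutative peak algebra of type D with explicit orthogonal idempotents. For every irreducible finite Coxeter group we decide whether the peak number and the turning number give algebras. We then show that in rank at least three, apart from the usual peaks in the symmetric group, any grouping that determines the peak set and gives an algebra must determine the whole descent set. In particular, the non-commutative type B peak algebra claimed by Petersen does not exist for $n\geq 3$. We identify the algebra that his elements generate; its dimension is $\lceil 2^{n+1}/3\rceil$.
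\end{abstract}

\maketitle

\section{Introduction}

Descent algebras exist for all finite Coxeter groups, while peak algebras have been studied for permutations and signed permutations. The aim of this paper is to find out how far the theory of peak algebras extends.

Let $(W,S)$ be a finite Coxeter system, and let $\Des(w)=\{s\in S \mid \ell(ws)<\ell(w)\}$ be the \emph{descent set} of $w$. A statistic on $W$ divides the group into classes, and we call the statistic \emph{algebraic} if the sums of these classes span a subalgebra of $\QQ[W]$, with or without unit. Louis Solomon \cite{Solomon} proved that $\Des$ is algebraic; the resulting algebra is denoted $\Sol(W)$. Sarah Brauner \cite{Brauner} proved that for irreducible $W$, the number of descents is algebraic exactly in types $A_n$, $B_n$, $H_3$ and $I_2(m)$.

To speak of peaks, orient the edges of the Coxeter graph. A \emph{peak} of $w$ is an arrow $s\to t$ with $s\notin\Des(w)$ and $t\in\Des(w)$, and $\pk(w)$ is the number of peaks. The orientation is \emph{linear} if the graph is a directed path. A \emph{turn} of $w$ is an edge with exactly one end in $\Des(w)$, and the \emph{turning number} $\tn(w)$ counts the turns; it needs no orientation.

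For the symmetric group $\mathfrak{S}_n$ with the linear orientation $s_1\to s_2\to\cdots$, we recover the interior peaks $\pi(i-1)<\pi(i)>\pi(i+1)$, $1<i<n$. For the group $\BB_n$ of signed permutations we put $\pi(0)=0$, and $s_i$ is a descent when $\pi(i)>\pi(i+1)$, $0\leq i<n$. The orientation $s_0\to s_1\to\cdots$ gives the type B peaks, whose number we write $\pk_B(\pi)$. Let $\varsigma(\pi)$ be $1$ if $\pi(1)<0$ and $0$ otherwise. For example, $\pi=(-3,-1,-2,4)$ has descents $s_0$ and $s_2$, so $\pk_B(\pi)=1$, $\varsigma(\pi)=1$ and $\tn(\pi)=3$.

Much is known for the symmetric group. Building on John Stembridge's enriched $P$-partitions \cite{Stembridge}, Kathryn Nyman \cite{Nyman} showed that the peak set is algebraic. So is the peak number, alone or together with the knowledge of whether $s_1$ is a descent \cite{ABN, Petersen, Schocker}. Peter Doyle and Dan Rockmore \cite{DR} showed that the turning number is algebraic, and Matthieu Josuat-Verg\`es and Amy Pang \cite{JP} showed that it stays so when we also record whether $s_1$ is a descent.

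Kyle Petersen \cite{Petersen} carried the subject to type B, with two main statements. The first is that the pair $(\pk_B,\varsigma)$ gives a commutative algebra $\mathfrak{p}_{B,n}$ of dimension $n+1$. The second is that the \emph{sign-peak set}, that is, the peak set together with $\varsigma$, gives an algebra $\mathfrak{P}_{B,n}$ whose dimension is a Fibonacci number. (A different type B analogue is studied in \cite{BH}.)

We extend the first statement. In type B we place $\mathfrak{p}_{B,n}$ inside a commutative algebra of class sums of dimension $2n$ (Theorem \ref{thm:B}). In type D, where the number of descents is not algebraic, we find a peak number that is, and we give the idempotents (Theorem \ref{thm:D}). We then classify the algebraic turning numbers and peak numbers for all irreducible groups and all orientations (Theorems \ref{thm:turn} and \ref{thm:number}).

The second statement is false for every $n\geq3$. Let $C$ be the sum of the sixteen $\pi\in\BB_3$ with a peak in position $2$. Then $(-1,2,3)$ has coefficient $6$ in $C^2$ and $(-1,-2,3)$ has coefficient $5$, although their sign-peak sets agree. We have not seen this pointed out before. Two theorems take the place of the statement. In rank at least three, only the usual peak set of the symmetric group can be refined to an algebraic statistic without recovering all descents (Theorem \ref{thm:set}). And the algebra generated by $\mathfrak{P}_{B,n}$ has a simple description, with dimension $\lceil 2^{n+1}/3\rceil$ (Theorem \ref{thm:gen}).

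Section \ref{sec:des} collects the facts we need about descent algebras. The results on commutative algebras are stated in section \ref{sec:results}; their tools are developed in section \ref{sec:epp} and their proofs are given in section \ref{sec:proofs}. Section \ref{sec:sets} deals with peak sets.

\section{Descent algebras}\label{sec:des}

We identify an element $\sum f(w)w$ of $\QQ[W]$ with the function $f$. Juxtaposition is the product in the group algebra, and $\odot$ is the pointwise product. The class sums of a statistic span the space of all functions of that statistic. So, as is usual in the theory of Schur rings, this space is closed under $\odot$ and contains the indicator of every level set of each of its elements. For $f\in\Sol(W)$ and $D\subset S$, we write $f(D)$ for the value of $f$ on elements with descent set $D$.

\subsection{Solomon's rule}

Let $\Delta=\{\alpha_s\}$ be the simple roots, of unit length, so that $s\in\Des(w)$ if and only if $w\alpha_s<0$. For $J\subset S$, let $\Delta_J=\{\alpha_s\mid s\in J\}$, let $W_J$ be the subgroup generated by $J$, and let $a_J$ be the sum of all $w$ with no descent in $J$. We write $a_s$ and $a_{st}$ for small sets. The $a_J$ form a basis of $\Sol(W)$, and Solomon's rule \cite{Solomon} is
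\begin{equation}\label{eq:sol}
a_Ja_K=\sum_d a_{K(d)},\qquad K(d):=\{k\in K\mid d\alpha_k\in\Delta_J\},
\end{equation}
summed over the $d\in W$ with $d^{-1}\Delta_J>0$ and $d\Delta_K>0$. The multiples of the constant function $a_\emptyset$ form a two-sided ideal, and $\equiv$ denotes congruence modulo this ideal.

A second basis consists of the pointwise products $\epsilon_K$ of the elements $\epsilon_s:=2a_s-a_\emptyset$, $s\in K$. The \emph{degree} of $f$ is the largest $|K|$ occurring in its expansion in either basis. By \eqref{eq:sol}, $fa_K$ involves only the $a_L$ with $L\subset K$. In particular $f\epsilon_s$ is a multiple of $\epsilon_s$, since its values sum to zero.

Define
\[ c(K):=\#\{d\in W\mid d\Delta_K\subset\Delta\}.\]
Suppose $f$ has degree $|K|$, and $\epsilon_J$ has coefficient $1$ in $f$ for every $J\subset S$ conjugate to $K$. Comparing terms of top degree in \eqref{eq:sol}, we find that
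\begin{equation}\label{eq:top}
\text{the coefficient of $\epsilon_K$ in $f^2$ is } 2^{|K|}c(K).
\end{equation}
The number $c(K)$ counts the chambers of the reflection arrangement restricted to the fixed space of $W_K$. It is also the number of subsets of $S$ conjugate to $K$, times the index of $W_K$ in its normalizer. Table \ref{table:c} lists the exceptional values we need, factored in this way; see \cite{Howlett} or \cite[Appendix C]{OT}. In $B_n$, every edge $e$ has $c(e)=2^{n-2}(n-2)!$.

\begin{table}[h]
\begin{tabular}{c|cc|cc}
$W$ & $K$ & $c(K)$ & $K$ & $c(K)$\\ \hline
$F_4$ & $A_2$ & $1\cdot12$ & $B_2$ & $1\cdot 8$\\
$H_4$ & $A_2$ & $2\cdot12$ & $I_2(5)$ & $1\cdot20$\\
$E_6$ & $A_4$ & $4\cdot2$ & $A_2\times A_2$ & $1\cdot12$\\
$E_7$ & $A_4$ & $5\cdot12$ & $A_2\times A_2$ & $4\cdot24$\\
$E_8$ & $A_4$ & $6\cdot240$ & $A_2\times A_2$ & $8\cdot288$
\end{tabular}
\vspace{.3cm}
\caption{Some values of $c(K)$.\label{table:c}}
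\end{table}

Let $w_0$ be the longest element, so that $\Des(w_0w)=S\setminus\Des(w)$. Call $f$ \emph{even} if $w_0f=f$ and \emph{odd} if $w_0f=-f$. The even elements form a right ideal. If $w_0$ is central, the product of an even and an odd element, in either order, is zero.

\subsection{Products of small degree}

For an edge $e=\{s,t\}$, let $p_{st}:=a_s-a_{st}$ be the indicator of a peak at $s\to t$, and let $q_e:=p_{st}+p_{ts}$ be the indicator of a turn. Then
\[ p_{st}-p_{ts}=a_s-a_t, \]
where $q_e$ is even and $a_s-a_t$ is odd. Let $\nu_s$ be the order of the stabilizer of $\alpha_s$, and let $N(uv,st)$ be the number of $d\in W$ with $d\alpha_u=\alpha_s$ and $d\alpha_v=\alpha_t$.

\begin{lem}\label{lem:small}
We have the following congruences.
\begin{enumerate}
\item $a_sa_t\equiv\nu_ta_t$ if $s$ and $t$ are conjugate, and $a_sa_t\equiv0$ otherwise.
\item $q_{e'}q_e\equiv-2\,\#\{d\mid d\Delta_e=\Delta_{e'}\}\,q_e$ for all edges $e,e'$.
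\item If the edge $\{s,t\}$ has odd label, then for every edge $\{u,v\}$,
\[ p_{st}p_{uv}\equiv-N(uv,st)\,p_{uv}-N(vu,st)\,p_{vu}.\]
\end{enumerate}
\end{lem}

\begin{proof}
The first is a case of \eqref{eq:sol}. For the second, $q_{e'}q_e$ is even and depends only on the descents in $e$, so it is congruent to a multiple of $q_e$. The multiple is read off from the coefficient of $a_e$.

For the third, put $J=\{s,t\}$. By \eqref{eq:sol}, $a_sa_K\equiv\sum a_k$, summed over the pairs $(w,k)$ with $k\in K$, $w\Delta_K>0$ and $w\alpha_k=\alpha_s$. Write $w=yd$ with $y\in W_J$ and $d^{-1}\Delta_J>0$. If $d\alpha_k$ lies in the span of $\Delta_J$, then it belongs to $\Delta_J$, because $\alpha_k$ is simple. Otherwise $y$ does not change its sign. So $w\Delta_K>0$ if and only if $d\Delta_K>0$ and $yd\alpha_k>0$ for all $k\in K(d)$.

Now fix $d$. If $K(d)$ is empty, it contributes nothing. If $K(d)=\{k\}$, it contributes $a_k$ once, since a dihedral group with odd label acts simply transitively on its roots. If $K(d)=\{u,v\}$ with $d\alpha_u=\alpha_s$, then $y=1$ and it contributes $a_u$. Subtracting $a_Ja_K$, we are left with one term $a_u-a_{uv}=p_{uv}$ for each $d$ of the last kind. Thus $p_{st}a_u\equiv0$ and $p_{st}a_{uv}\equiv N(uv,st)p_{uv}+N(vu,st)p_{vu}$.
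\end{proof}

The next lemma isolates what is special about the symmetric group.

\begin{lem}\label{lem:rev}
Let $W$ be irreducible of rank at least $3$, with any orientation other than a linear orientation of type A. For every arrow $u\to v$ with odd label, there is an arrow $s\to t$ with the same label such that $N(vu,st)>0$.
\end{lem}

\begin{proof}
In type A, take any arrow that points the opposite way. In the other types we may take $u\to v$ itself, once we find $d$ exchanging $\alpha_u$ and $\alpha_v$. The longest element of $W_{\{u,v\}}$ sends $(\alpha_u,\alpha_v)$ to $(-\alpha_v,-\alpha_u)$, so $d$ exists whenever $-1\in W$. This covers $B_n$, $D_4$, $F_4$, $H_3$ and $H_4$. In types D and E, two edges with a common vertex span a subgraph of type $A_3$, in which their pairs of roots are conjugate. Hence every edge is conjugate to an edge of the subgraph $D_4$.
\end{proof}

\subsection{Two homomorphisms}

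We use two known algebra homomorphisms. The first \cite{BB, ABN} is $\beta:\Sol(\BB_n)\to\Sol(\BB_{n-1})$, where
\[ (\beta f)(D)=f(D)-f(D\cup\{s_0\})\qquad\text{for } D\subset\{s_1,\ldots,s_{n-1}\},\]
and $s_i$ is then renamed $s_{i-1}$.

For the second, let $\DD_n$ be the group of signed permutations with an even number of negative entries, and let $\overline\pi$ be $\pi$ with the sign of its first entry changed. Swapneel Mahajan's homomorphism $\chi:\Sol(\BB_n)\to\Sol(\DD_n)$ is given by
\[ (\chi f)(\pi)=f(\pi)+f(\overline\pi);\]
see \cite{Mahajan} and \cite[Proposition 2.1]{ABN}.

\section{Commutative peak algebras}\label{sec:results}

The theorems of this section are proved in section \ref{sec:proofs}.

\subsection{Type B}

For $\pi\in\BB_n$ and $m\geq0$, let $\Lambda(\pi;m)$ be the number of integer sequences
\[ 0=j_0\leq j_1\leq\cdots\leq j_n\leq m\]
in which $j_i=j_{i+1}$ is allowed only if $j_i$ is odd and $s_i\in\Des(\pi)$, or $j_i$ is even and $s_i\notin\Des(\pi)$. Petersen's type B enriched order polynomial is $\Omega'_B(\pi;k)=\Lambda(\pi;2k)$; we allow odd $m$ as well. Define
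\[ \lambda(2m+1):=\sum_{\pi\in\BB_n}\Lambda(\pi;m)\,\pi.\]

\begin{thm}\label{thm:B}
For all odd positive integers $x$ and $y$ we have $\lambda(x)\lambda(y)=\lambda(xy)$. Moreover,
\[ \lambda(x)=\sum_{i=0}^{n}e_i^+x^i+(-1)^{(x-1)/2}\sum_{i=0}^{n-2}e_i^-x^i,\]
where the $e_i^{\pm}$ are $2n$ orthogonal idempotents that form a basis for the functions of $(\tn,\varsigma)$. These functions therefore form a commutative algebra of dimension $2n$.
\end{thm}

Restricting to $x$ congruent to $1$ modulo $4$ gives the structure polynomial $\rho_B(x)=\sum_{i=0}^n e'_ix^i$ of \cite[Theorem 3.8]{Petersen}. We see that $e'_i=e_i^++e_i^-$ for $i\leq n-2$, so all but two of Petersen's idempotents split.

\subsection{Type D}

For $\pi\in\DD_n$, define the \emph{type D peak number} and the \emph{type D enriched order polynomial} by
\[ \pk_D(\pi):=\pk_B(\pi)+\pk_B(\overline\pi),\qquad \Omega'_D(\pi;k):=\Omega'_B(\pi;k)+\Omega'_B(\overline\pi;k).\]
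For example, $\pi=(3,-1,-2,4)$ has a peak in position $1$ and $\overline\pi$ has one in position $2$, so $\pk_D(\pi)=2$. The idea of pairing $\pi$ with $\overline\pi$ comes from the treatment of type D descents by Mahajan \cite{Mahajan} and by Chak-On Chow (see \cite[Section 2.3]{Petersen}). Let
\[ \rho_D(x):=\sum_{\pi\in\DD_n}\Omega'_D(\pi;(x-1)/4)\,\pi.\]

\begin{thm}\label{thm:D}
Let $n\geq3$. The functions of $\pk_D$ form a commutative algebra $\mathfrak{p}_{D,n}$ of dimension $n$, and
\[ \rho_D(x)\rho_D(y)=\rho_D(xy).\]
The coefficient of $x^{n-1}$ in $\rho_D(x)$ is zero, and the other $n$ coefficients are orthogonal idempotents that form a basis of $\mathfrak{p}_{D,n}$. If $p=\pk_D(\pi)$, then
\[ \sum_{k\geq0}\Omega'_D(\pi;k)u^k=\frac{2^pu^{\lceil p/2\rceil}(1+u)^{n-p-1}}{(1-u)^{n+1}}\cdot\begin{cases}1+3u&\text{if $p$ is even,}\\ 3+u&\text{if $p$ is odd.}\end{cases}\]
Recording also whether $\pi(n-1)>\pi(n)$ gives a commutative algebra of dimension $2n-2$.
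\end{thm}

\subsection{All types}

For the turning number, the answer is close to Brauner's answer for the descent number.

\begin{thm}\label{thm:turn}
Let $W$ be irreducible of rank at least $2$.
\begin{enumerate}
\item The statistic $\tn$ is algebraic if and only if $W$ has type $A_n$, $B_n$, $D_4$, $H_3$ or $I_2(m)$.
\item If the Coxeter graph is a path with an end $s$, then $(\tn,\Des\cap\{s\})$ is algebraic if and only if $W$ has type $A_n$, $B_n$, $H_3$ or $I_2(m)$.
\end{enumerate}
\end{thm}

For peak numbers we allow any orientation, and let any one generator play the role of the sign.

\begin{thm}\label{thm:number}
Let $W$ be irreducible of rank at least $3$, with any orientation, and let $R\subset S$ have at most one element. Then $(\pk,\Des\cap R)$ is algebraic if and only if
\begin{enumerate}
\item $W$ has type A, the orientation is linear, and $R$ is empty or consists of the source, or
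\item $W$ has type B, the orientation is linear with source $s_0$, and $R=\{s_0\}$.
\end{enumerate}
\end{thm}

In particular, no orientation of the type D graph can take the place of $\pk_D$ in Theorem \ref{thm:D} when $n\geq4$.

\section{Enriched $P$-partitions}\label{sec:epp}

We need only enriched $P$-partitions of chains, and it is convenient to describe them by sorting. The method is Ira Gessel's \cite{Gessel}, with the up-down order of \cite{Petersen}.

An \emph{alphabet} is a finite totally ordered set $X$ with an order-reversing involution $j\mapsto-j$ that fixes an element $0$. Each letter has a sign $\varepsilon(j)=\varepsilon(-j)$ and a weight $z_j=z_{-j}$, with $\varepsilon(0)=+$ and $z_0=1$. Given $f:\{-n,\ldots,n\}\to X$ with $f(-i)=-f(i)$, list $-n,\ldots,n$ in weakly increasing order of $f$. Write each fiber $f^{-1}(j)$ in increasing order if $\varepsilon(j)=+$, and in decreasing order otherwise. By symmetry this list is $\pi_f(-n),\ldots,\pi_f(n)$ for a signed permutation $\pi_f$. Define
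\[ \Gamma(X):=\sum_f z_{f(1)}\cdots z_{f(n)}\,\pi_f.\]

If $X$ and $Y$ are alphabets, we multiply signs and weights on $Y\times X$ and give it the \emph{up-down order}. This compares first coordinates, and orders each column $\{i\}\times X$ like $X$ if $\varepsilon(i)=+$, and in reverse otherwise.

\begin{lem}\label{lem:sort}
We have $\Gamma(X)\Gamma(Y)=\Gamma(Y\times X)$.
\end{lem}

\begin{proof}
Take a map $(h,f)$ into $Y\times X$, and put $g=h\circ\pi_f$. The permutation $\pi_f\pi_g$ lists $-n,\ldots,n$ in weakly increasing order of $h$. It lists each fiber $h^{-1}(i)$ in the same order as $\pi_f$ does if $\varepsilon(i)=+$, and in the opposite order otherwise. Hence $\pi_f\pi_g=\pi_{(h,f)}$. For fixed $f$, the map $h\mapsto g$ is a weight-preserving bijection.
\end{proof}

Let $X_m=\{-m,\ldots,m\}$, with signs $(-1)^j$ and all weights $1$. Setting $j_i=f(\pi(i))$ shows that
\begin{equation}\label{eq:lambda}
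\lambda(2m+1)=\Gamma(X_m).
\end{equation}

\begin{lem}\label{lem:gf}
If $\pi\in\BB_n$ has $\tn(\pi)=T$ and $\varsigma(\pi)=\varsigma$, then
\[ \sum_{m\geq0}\Lambda(\pi;m)z^m=\frac{z^{\varsigma}(2z)^{T}(1+z^2)^{n-1-T}}{(1-z)^2(1-z^2)^{n-1}}.\]
\end{lem}

\begin{proof}
For $0\leq i<n$, let $k_i$ be the least integer $\geq j_i$ that is odd if $s_i$ is a descent and even if it is not. The condition on $j_{i+1}$ is exactly $j_{i+1}\geq k_i$, and $k_0=\varsigma$. For $1\leq i<n$, count the choices of $j_i$ with weight $z^{k_i-k_{i-1}}$. We get $2z/(1-z^2)$ if $\{s_{i-1},s_i\}$ is a turn, and $1+2z^2+2z^4+\cdots=(1+z^2)/(1-z^2)$ if it is not. The choice of $k_{n-1}\leq j_n\leq m$ contributes $1/(1-z)^2$.
\end{proof}

Let $\delta(\pi)$ be $1$ if $s_{n-1}$ is a descent and $0$ otherwise. Along the path, peaks alternate with the other turns, so
\[ \kappa:=2\pk_B+\varsigma=\tn+\delta.\]
The statistic $\kappa$ takes the values $0,\ldots,n$ and carries the same information as $(\pk_B,\varsigma)$. Likewise $(\tn,\delta)$ carries the same information as $(\tn,\varsigma)$. Multiply the numerator and denominator in Lemma \ref{lem:gf} by $(1+z)^2$, keep the even powers of $z$, and put $u=z^2$. We obtain Petersen's formula in the form
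\begin{equation}\label{eq:kappa}
\sum_{k\geq0}\Omega'_B(\pi;k)u^k=\frac{2^{\kappa}u^{\lceil\kappa/2\rceil}(1+u)^{n-\kappa}}{(1-u)^{n+1}}.
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{The structure formulas}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In $X_l\times X_m$ the signs alternate within each column. They also alternate from the last letter of one column to the first letter of the next, since these two letters have the same second coordinate. So $X_l\times X_m$ is the alternating alphabet with $(2l+1)(2m+1)$ letters. Lemma \ref{lem:sort} and \eqref{eq:lambda} give $\lambda(x)\lambda(y)=\lambda(xy)$.

In Lemma \ref{lem:gf} the denominator is $(1-z)^{n+1}(1+z)^{n-1}$, and the numerator has smaller degree. Hence $\lambda(x)$ has an expansion of the stated form, with coefficients that are functions of $(\tn,\varsigma)$. The functions $x^i$ and $(-1)^{(x-1)/2}x^i$ are multiplicative and linearly independent on the odd positive integers. So the coefficients are orthogonal idempotents.

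They span all functions of $(\tn,\varsigma)$ provided that the $2n$ numerators in Lemma \ref{lem:gf} are linearly independent. Given a rational relation among them, let $T$ be the largest turning number that occurs, with coefficients $c_0$ and $c_1$ for the two values of $\varsigma$. Dividing by $(1+z^2)^{n-1-T}$ and setting $z=\sqrt{-1}$ gives $c_0+c_1\sqrt{-1}=0$, a contradiction.
\end{proof}

The $n+1$ numerators in \eqref{eq:kappa} vanish to distinct orders at $u=-1$. So the same argument confirms that $e'_0,\ldots,e'_n$ form a basis of $\mathfrak{p}_{B,n}$, the space of functions of $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
The descent sets of $\pi$ and $\overline\pi$ in $\BB_n$ differ at $s_0$ and agree at $s_2,\ldots,s_{n-1}$. The numbers of their turns on the first two edges therefore lie in $\{0,1,2\}$ and have opposite parity. It follows that $\tn(\pi)$ and $\tn(\overline\pi)$ are consecutive integers, say $T$ and $T+1$, and that $\delta(\pi)=\delta(\overline\pi)$. Since $\kappa(\pi)+\kappa(\overline\pi)=2\pk_D(\pi)+1$, we conclude that
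\begin{equation}\label{eq:pair}
\{\kappa(\pi),\kappa(\overline\pi)\}=\{\pk_D(\pi),\pk_D(\pi)+1\},\qquad \pk_D(\pi)=T+\delta(\pi).
\end{equation}
Every pair $(T,\delta)$ with $0\leq T\leq n-2$ occurs. Indeed, choose a signed permutation with these values of $\tn$ and $\delta$ and with no turn on the first edge. Its first entry is smaller than its second in absolute value, so changing the sign of the first entry adds a turn. One of the two permutations lies in $\DD_n$. In particular, $\pk_D$ takes all of the values $0,\ldots,n-1$.

By \eqref{eq:pair}, $\chi$ sends the function $g(\kappa)$ to $g(\pk_D)+g(\pk_D+1)$, and every function of $\pk_D$ can be written in this way. Thus $\mathfrak{p}_{D,n}=\chi(\mathfrak{p}_{B,n})$ is a commutative algebra of dimension $n$. In the same way, $\chi$ maps the algebra of Theorem \ref{thm:B} onto the functions of $(T,\delta)$, which are the functions of $(\pk_D,\delta)$. The structure formula follows from $\rho_D(x)=\chi(\rho_B(x))$, and the generating function follows from \eqref{eq:kappa} and \eqref{eq:pair}.

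It remains to see which idempotent is killed by $\chi$. The element $\epsilon_{s_0}=(-1)^\kappa$ lies in $\mathfrak{p}_{B,n}$ and in the kernel of $\chi$. The product $\lambda(x)\epsilon_{s_0}$ is a multiple of $\epsilon_{s_0}$, and evaluating at the identity shows that the multiplier is $\sum_f\epsilon_{s_0}(\pi_f^{-1})$. Now $\pi_f^{-1}(1)>0$ exactly when $f(1)\geq0$, so this sum is $x^{n-1}$. Hence $e'_{n-1}\epsilon_{s_0}=\epsilon_{s_0}$, which means that $e'_{n-1}$ is proportional to $\epsilon_{s_0}$. So $\chi(e'_{n-1})=0$, and the other $n$ images must form a basis of $\mathfrak{p}_{D,n}$.
\end{proof}

\subsection{Turning numbers}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
The functions of $\tn$ are the even functions of $(\tn,\Des\cap\{s\})$. So if the pair is algebraic, then so is $\tn$. On a path, the choice of the end $s$ does not matter.

We begin with the positive cases. Type A is due to \cite{DR, JP}, and type B is Theorem \ref{thm:B}. In rank $2$ the pair is equivalent to the descent set. In $D_4$, the functions of $\tn$ are the even elements of $\Sol(W)$ that are invariant under the symmetries of the graph, and these form an algebra.

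In $H_3$, call the ends of the path $s$ and $s'$. The even functions of the pair are spanned by $a_\emptyset$, $\tn$ and $1+w_0$, and the odd ones by $\epsilon_s$, $\epsilon_{s'}$ and $1-w_0$. Since $w_0$ is central, we may check the two parts separately. The odd part is closed because $f\epsilon_r$ is always a multiple of $\epsilon_r$. The even part is closed because $c(e)=2$ for both edges, so that $\tn\cdot\tn\equiv-4\tn$ by Lemma \ref{lem:small}.

For the negative cases, let $\partial F$ denote the set of vertices that meet an odd number of the edges in a set $F$. The element $U_k:=\sum_{|F|=k}\epsilon_{\partial F}$ is the $k$th elementary symmetric function, under $\odot$, of the elements $\epsilon_e=a_\emptyset-2q_e$. It is a polynomial of degree $k$ in $\tn$, so the $U_k$ form a basis for the functions of $\tn$. The graph is a tree, so $F$ is determined by $\partial F$. Thus in any function of $\tn$, the coefficient of $\epsilon_{\partial F}$ depends only on $|F|$. We show that this fails for $U_1^2$ or $U_2^2$.

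In $F_4$ and $H_4$, the coefficient of $\epsilon_e$ in $U_1^2$ is $4c(e)$ by \eqref{eq:top}. By Table \ref{table:c}, it is not the same for all edges.

Every subset $K$ of type $A_4$ or $A_2\times A_2$ is $\partial F$ for a pair $F$ of disjoint edges. So by \eqref{eq:top}, the coefficient of $\epsilon_K$ in $U_2^2$ is $16c(K)$. In $E_6$, $E_7$ and $E_8$, the table gives different values for the two types.

Finally, consider $D_n$ with $n\geq5$. For $K$ of type $A_4$, the restricted arrangement is contained in the arrangement of type $B_{n-4}$, so $16c(K)\leq2^n(n-4)!$. Let $u$ and $v$ be the two ends of the fork. Then $\epsilon_{\{u,v\}}$ occurs in $U_2$, and it is the only term that involves both $u$ and $v$. No other subset of $S$ is conjugate to $\{u,v\}$, because $uv$ is the only product of two distinct generators that is a diagonal matrix. By \eqref{eq:sol}, the only term of $U_2^2$ in the basis $\{a_L\}$ with $L\supset\{u,v\}$ is therefore $16c(\{u,v\})a_{uv}$. The restricted arrangement here has type $B_{n-2}$, so the coefficient of $\epsilon_{\{u,v\}}$ is
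\[ 4c(\{u,v\})=2^n(n-2)!>2^n(n-4)!.\qedhere\]
\end{proof}

\subsection{Peak numbers}

\begin{proof}[Proof of Theorem \ref{thm:number}]
The listed statistics are algebraic by \cite{ABN, Petersen, Schocker}. For the converse, suppose that the functions of $(\pk,\Des\cap R)$ form an algebra $\cA$. The descent sets $\emptyset$ and $S$ have no peaks, and $|R|\leq 1$. Hence
\begin{equation}\label{eq:test}
f(D)\in\{f(\emptyset),f(S)\}\quad\text{whenever $f\in\cA$ and $D$ has no peaks.}
\end{equation}

Suppose first that all labels are odd, and that we do not have a linear orientation of type A. By Lemmas \ref{lem:small} and \ref{lem:rev},
\[ \pk\cdot\pk\equiv-\sum_{u\to v}(b_{uv}p_{uv}+b'_{uv}p_{vu})\qquad\text{with all } b'_{uv}>0.\]
The right side vanishes at $\emptyset$ and at $S$, and it is negative when $D$ consists of one source. This contradicts \eqref{eq:test}.

Next, take $\mathfrak{S}_n$ with $s_1\to s_2\to\cdots$ and $R=\{s_i\}$, and write $a_j$ for $a_{s_j}$. By \eqref{eq:sol} we have $a_ia_j\equiv(n-2)!\,a_j$ and
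\[ a_i\,a_{\{s_j,s_{j+1}\}}\equiv(n-3)!\,\big((n-i-1)a_j+(i-1)a_{j+1}\big).\]
Subtracting and summing over $j$ gives $a_i\cdot\pk\equiv(i-1)(n-3)!\,(a_1-a_{n-1})$. For $i>1$ this violates \eqref{eq:test} at $D=\{s_1\}$.

This leaves $B_n$ and $F_4$, where $w_0$ is central. Let $s\to t$ be the arrow with label $4$, and let $e_0=\{s,t\}$. Removing it splits $S$ into the two conjugacy classes $S_1\ni s$ and $S_2\ni t$. We have
\[ 2\pk=\tn+\sum_{u\to v}(a_u-a_v)=\tn+L_1+L_2,\]
where $L_i$ is a combination of the $a_u$ with $u\in S_i$. The coefficients of $L_1$ sum to $1$, and those of $L_2$ sum to $-1$. Since $\tn$ is even and $L_1+L_2$ is odd, Lemma \ref{lem:small} gives
\[ 4\pk\cdot\pk\equiv g:=-2\sum_ec(e)q_e+\nu_sL_1-\nu_tL_2.\]
Here $g(S)=0$, $g(\emptyset)=\nu_s+\nu_t$ and $g(S_1)=\nu_t-2c(e_0)$. The set $S_1$ has no peaks, so \eqref{eq:test} forces $\nu_t=2c(e_0)$. In $F_4$ these numbers are $48$ and $16$. In $B_n$ with $t=s_0$ they are $2^{n-1}(n-1)!$ and $2^{n-1}(n-2)!$. So $W=\BB_n$ and $s=s_0$. Then $g(\{s_0\})=0\neq g(\emptyset)$, which forces $R=\{s_0\}$.

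We must still show that the orientation is linear. Let $\pk'$ count the peaks on the arrows that avoid $s_0$. An element of $\cA$ equals $g_0(\pk)$ when $s_0$ is not a descent and $g_1(\pk)$ when it is, with $g_0$ and $g_1$ arbitrary. Its image under $\beta$ is $g_0(\pk')-g_1(\pk')$ when $s_1$ is not a descent, and $g_0(\pk'+1)-g_1(\pk')$ when it is. By choosing $g_0$ and $g_1$ recursively, we can make these two expressions any two functions of $\pk'$. So $\beta(\cA)$ is the space of functions of $(\pk,\Des\cap\{s_0\})$ on $\BB_{n-1}$, for the inherited orientation, and this statistic is again algebraic.

If some arrow pointed toward $s_0$, repeating this step would give an algebraic statistic of the same kind with $s_1\to s_0$. We have excluded this in rank at least $3$. In rank $2$, the element $w_0$ would form a class by itself while $w_0^2=1$ would not, which is also impossible.
\end{proof}

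\section{Peak sets and non-commutative symmetric functions}\label{sec:sets}

We turn now from the number of peaks to the set of peaks.

\subsection{The classification}

\begin{thm}\label{thm:set}
Let $W$ be irreducible of rank at least $3$, with any orientation other than a linear orientation of type A. Every algebraic statistic on $W$ that determines the peak set also determines the descent set.
\end{thm}

Neither restriction can be dropped. The linear orientation of type A gives Nyman's algebra. In rank $2$, the elements $1$, $a_s$ and $a_\emptyset$ span an algebra of class sums of dimension $3$ that contains $p_{st}$.

\begin{cor}\label{cor:false}
The span $\mathfrak{P}_{B,n}$ of the sign-peak class sums is not an algebra for any $n\geq3$.
\end{cor}

For $n=3$ this can be seen directly. The element $C$ of the introduction is $p_{s_1s_2}$, and Lemma \ref{lem:small} gives
\[ C^2=6a_\emptyset-p_{s_1s_2}-p_{s_2s_1},\]
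the constant being fixed by $16^2=6\cdot48-32$. The last term separates $(-1,2,3)$ from $(-1,-2,3)$.

Thus \cite[Theorem 6.10]{Petersen} is incorrect. In the alphabets used there, consecutive positive letters come in pairs of equal weight, and this pairing is lost in the up-down product. The difficulty disappears when all weights are equal, so the commutative results are unaffected.

\begin{proof}[Proof of Theorem \ref{thm:set}]
Let $\cA$ be the algebra of functions of the statistic. It contains $a_\emptyset$, and it contains $p_{uv}$ for every arrow $u\to v$. If this arrow has odd label, choose $s\to t$ as in Lemma \ref{lem:rev}. By Lemma \ref{lem:small}, the product $p_{st}p_{uv}$ shows that $p_{vu}\in\cA$. Hence
\begin{equation}\label{eq:diff}
a_u-a_v\in\cA\quad\text{for every edge $\{u,v\}$ with odd label.}
\end{equation}

Suppose all labels are odd. The differences in \eqref{eq:diff} distinguish all descent sets except $\emptyset$ and $S$, so $\cA$ contains every $f\in\Sol(W)$ with $f(\emptyset)=f(S)$. We need to separate these last two sets. Solomon \cite{Solomon} showed that sending $a_J$ to the character of $W$ on $W/W_J$ defines an algebra homomorphism $\theta$. By Frobenius reciprocity, $f(\emptyset)=\langle\theta f,1\rangle$ and $f(S)=\langle\theta f,\mathrm{sgn}\rangle$. Therefore
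\[ (f^2)(\emptyset)-(f^2)(S)=\frac{2}{|W|}\sum_{\ell(w)\text{ odd}}(\theta f)(w)^2.\]
Take $f=a_K-a_s\in\cA$ with $|K|=3$, and let $w$ be a product of the three elements of $K$. Then $w$ has odd length and is not a reflection, so $(\theta f)(w)=(\theta a_K)(w)>0$. Thus $f^2$ separates $\emptyset$ from $S$.

Now let $W$ be $B_n$ or $F_4$, and let $s\to t$ be the arrow with label $4$, on the edge $e$. Since $2p_{st}=q_e+(a_s-a_t)$, Lemma \ref{lem:small} gives
\[ 4p_{st}^2\equiv-2c(e)q_e+\nu_sa_s+\nu_ta_t.\]
This function takes its largest value exactly when neither $s$ nor $t$ is a descent. So $a_{st}\in\cA$, and then $a_s=p_{st}+a_{st}\in\cA$. By \eqref{eq:diff}, it now suffices to show that $a_r\in\cA$ for one generator $r$ conjugate to $t$. Since the rank is at least $3$, a third generator $u$ is joined to $s$ or to $t$.

If $u$ is joined to $s$, then $a_{st}^2$ is a nonnegative combination of $a_{st}$, $a_s$, $a_t$ and $a_\emptyset$. The term $d=u$ in \eqref{eq:sol} is $a_t$, so $a_t\in\cA$.

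If $u$ is joined to $t$, then $a_{su}=a_{st}+a_s\odot(a_u-a_t)$ lies in $\cA$. The product $a_{st}a_{su}$ is a nonnegative combination of $a_{su}$, $a_s$, $a_u$ and $a_\emptyset$. The element $d=ut$ occurs in \eqref{eq:sol}. It sends $\alpha_u$ to $\alpha_t$, and it sends $\alpha_s$ to a root orthogonal to $\alpha_t$, which is therefore not in $\Delta_e$. Its term is $a_u$, so $a_u\in\cA$.
\end{proof}

\subsection{The algebra generated by type B peaks}

Theorem \ref{thm:set} concerns algebras of class sums. If we only close $\mathfrak{P}_{B,n}$ under multiplication, we get something smaller than $\Sol(\BB_n)$, which we now describe.

Let $\Sym$ be the Hopf algebra of non-commutative symmetric functions \cite{NCSF}. It is the free associative algebra on $H_1,H_2,\ldots$, with $\deg H_k=k$, in which the series $H(z)=1+\sum_k z^kH_k$ is group-like. Write $H=H(1)$, let $F_k$ denote the part of degree $k$ of a series $F$, and let $F\mapsto F^*$ be the anti-automorphism that fixes each $H_k$.

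Fix $n$. For a word $H_{i_1}\cdots H_{i_l}$ of degree at most $n$, let $i_0=n-i_1-\cdots-i_l$, and cut each $\pi\in\BB_n$ into consecutive blocks of lengths $i_0,i_1,\ldots,i_l$. Define $[H_{i_1}\cdots H_{i_l}]$ to be the sum of those $\pi$ whose blocks are all increasing and whose initial block, which may be empty, is positive. Words of degree greater than $n$ are sent to zero. This identifies the elements of degree at most $n$ with $\Sol(\BB_n)$, as in Chow's thesis \cite{Chow}.

Let $\cO$ be the unital subalgebra of $\Sym$ generated by the primitive elements of odd degree.

\begin{thm}\label{thm:gen}
The subalgebra of $\QQ[\BB_n]$ generated by $\mathfrak{P}_{B,n}$ is $[\cO]$. Its dimension is $\lceil2^{n+1}/3\rceil$.
\end{thm}

For $n=1,\ldots,6$ the dimensions are $2,3,6,11,22,43$, while those of $\mathfrak{P}_{B,n}$ are $2,3,5,8,13,21$.

We need three lemmas. The first is a form of the multiplication rule for $\Sol(\BB_n)$ from \cite{BB, Chow}; related calculations appear in \cite{ANT}. For a group-like series $G$ with coefficients in a commutative $\QQ$-algebra, let $\phi_G$ be the algebra endomorphism with $\phi_G(H_k)=(G^*HG)_k$. It preserves the degree. It also respects the coproduct, since $G^*HG$ is group-like, and so it preserves $\cO$.

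\begin{lem}\label{lem:rule}
We have $[G][F]=[G\phi_G(F)]$. If $g$ is homogeneous and primitive, then
\begin{equation}\label{eq:der}
[g][F]=[gF]+[D_gF],
\end{equation}
where $D_g$ is a derivation that preserves both the degree and $\cO$.
\end{lem}

\begin{proof}
Let $X=\{-k,\ldots,k\}$ have all signs positive and weights $z_1,\ldots,z_k$. Then $\Gamma(X)=[G]$ with $G=H(z_1)\cdots H(z_k)$. Let $Y$ be a similar alphabet with weights $y_1,\ldots,y_l$, so that $\Gamma(Y)=[F]$ with $F=H(y_1)\cdots H(y_l)$. The positive letters of $Y\times X$ have weights $z_1,\ldots,z_k$, followed by $y_iz_k,\ldots,y_iz_1,y_i,y_iz_1,\ldots,y_iz_k$ for each $i$ in turn. So Lemma \ref{lem:sort} gives the formula for these $G$ and $F$. Comparing coefficients in the $y_i$ gives it for these $G$ and all $F$.

If $F$ is a word of length $l$, then $G\phi_G(F)$ is the image of $G^{\otimes(2l+1)}$ under a linear map that does not lower the degree. For group-like $G$, this tensor is the iterated coproduct of $G$. So both sides of the formula are values at $G$ of linear maps that vanish in degrees greater than $n$. Comparing coefficients in the $z_i$ shows that these maps agree on all words.

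For \eqref{eq:der}, take $G=1+\tau g$ with $\tau^2=0$, and write $\phi_G=1+\tau D_g$.
\end{proof}

The series $\Theta:=H(-1)^{-1}H$ is group-like, and changing the sign of the terms of odd degree inverts it. Hence
\[ P:=\tfrac12\log\Theta=P_1+P_3+P_5+\cdots,\]
where $P_k$ is primitive and equals $H_k$ plus longer words. Let $\Pi\subset\cO$ be the unital subalgebra generated by the $P_k$, or equivalently by the $\Theta_k$. This is the familiar peak subalgebra of $\Sym$; see \cite{Schocker}.

\begin{lem}\label{lem:Pi}
We have $[\Pi]=\mathfrak{P}_{B,n}$.
\end{lem}

\begin{proof}
By inclusion-exclusion, the part of degree $k$ of $H(-1)^{-1}$ imposes the condition that a block of length $k$ be decreasing. So $\Theta_k$ counts the ways to cut a block into a decreasing part followed by an increasing part. This number is $2$ if the block has no interior peak, and $0$ otherwise. Whether the initial block is positive and increasing is also decided by the sign-peak set. Hence $[\Pi]\subset\mathfrak{P}_{B,n}$.

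Let $f_0=f_1=1$ and $f_k=f_{k-1}+f_{k-2}$. The algebra $\Pi$ is free on the $P_k$, so it has dimension $f_{k-1}$ in degree $k\geq1$. Thus $\dim[\Pi]=1+f_0+\cdots+f_{n-1}=f_{n+1}$. This is also the number of sign-peak sets, since there are $f_n$ with $\varsigma=0$ and $f_{n-1}$ with $\varsigma=1$.
\end{proof}

\begin{lem}\label{lem:free}
The algebra $\cO$ is free, with $2^{(m-1)/2}$ generators in each odd degree $m$ and none in even degree.
\end{lem}

\begin{proof}
The primitive elements form the free Lie algebra on the $P_k$, for odd $k$, and the $\Phi_i:=(\log H)_i$, for even $i$. By Lazard elimination \cite[Theorem 0.6]{Reutenauer}, the Lie ideal generated by the $P_k$ is free on the iterated commutators $\mathrm{ad}(\Phi_{i_1})\cdots\mathrm{ad}(\Phi_{i_l})P_k$, $l\geq0$. These have odd degree, and the ideal contains every primitive element of odd degree. So $\cO$ is the enveloping algebra of the ideal. The generators of degree $m$ correspond to the compositions of $m$ in which only the last part is odd, and there are $2^{(m-1)/2}$ of them.
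\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:free}, $\dim[\cO]$ is the coefficient of $z^n$ in
\[ \frac1{1-z}\cdot\frac{1}{1-z/(1-2z^2)}=\frac{1-2z^2}{(1-z^2)(1-2z)},\]
which is $\lceil2^{n+1}/3\rceil$.

Let $\mathcal{C}$ be the unital algebra generated by the elements $[g]$, with $g$ primitive of odd degree. By \eqref{eq:der}, $[\cO]$ is stable under left multiplication by these elements, so $\mathcal{C}\subset[\cO]$. The same equation and induction on the degree give $[\cO]\subset\mathcal{C}$. So $[\cO]$ is an algebra. By Lemma \ref{lem:Pi}, it contains the algebra $\cB$ generated by $\mathfrak{P}_{B,n}$.

We prove that $[\cO_m]\subset\cB$ by induction on $m\leq n$. The identity is a sign-peak class, which settles $m=0$. Let $\cO_+$ be the part of $\cO$ of positive degree. By \eqref{eq:der} and the induction hypothesis, $[F]\in\cB$ for every $F\in\cO_+^2$ of degree $m$. This finishes the step when $m$ is even. When $m$ is odd, it is enough by Lemma \ref{lem:free} to find $2^{(m-1)/2}$ elements $F\in\cO_m$, linearly independent modulo $\cO_+^2$, with $[F]\in\cB$.

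Extend scalars by commuting variables $\tau_1,\tau_3,\ldots,\tau_{m-2}$ with $\tau_k^2=0$, and put
\[ g=\sum_k\tau_kP_k,\qquad G=\exp g.\]
Since the $\tau_k$ are nilpotent, $\phi_G$ is invertible, and $[G]$ has an inverse with coefficients in $\cB$. Let $F=\phi_G^{-1}(P_m)$. By Lemma \ref{lem:rule},
\[ [F]=[G]^{-1}[GP_m].\]
Both factors have coefficients in $\cB$, because $G$ and $GP_m$ have coefficients in $\Pi$. So each of the $2^{(m-1)/2}$ coefficients of $F$, with respect to the squarefree monomials in the $\tau_k$, lies in $\cO_m$ and has its image in $\cB$. We will show that these coefficients are independent modulo $\cO_+^2$.

Let $\mm$ be the ideal of $\Sym$ generated by the elements of odd degree, let $\Sym_+$ be the part of $\Sym$ of positive degree, and put $M=\mm/\mm\,\Sym_+$. Then $\cO_+^2\subset\mm^2$ maps to zero in $M$. A basis of $M$ is given by the words in which the last letter, and no other, has odd degree. So $M$ is a free left module over $\Sym/\mm=\QQ\langle H_2,H_4,\ldots\rangle$, with basis $H_1,H_3,\ldots$.

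Write $H=E+O$, with $E$ the part of even degree and $O$ the part of odd degree. Modulo $\mm^2$, we have $\Theta=(E-O)^{-1}(E+O)=1+2E^{-1}O$. Hence in $M$,
\[ P=E^{-1}O,\qquad P^*=OE^{-1}=O.\]
Modulo $\mm^2$ we also have $G=1+g$. So $\phi_G$ acts trivially on $\Sym/\mm$, and in $M$ it sends $O$ to $O+g^*+Eg$. In other words, $\phi_G$ acts on $M$ as $1+\sum_k\tau_kD_k$, where $D_k$ is the degree-preserving module map with
\[ D_kO=H_k+EP_k,\qquad\text{and hence}\qquad D_kP=E^{-1}H_k+P_k.\]
For odd $j>k$, this says that
\begin{equation}\label{eq:Dk}
D_kH_j=H_{j-k}P_k,\qquad D_kP_j=(E^{-1})_{j-k}H_k.
\end{equation}
The map $D_k$ kills $H_j$ for $j<k$, and its image lies in the submodule generated by the $H_j$ with $j\leq k$. Thus $D_lD_k=0$ for $l>k$.

Now expand $\phi_G^{-1}$ as a geometric series. For $m>k_1>\cdots>k_r$, the coefficient of $\tau_{k_1}\cdots\tau_{k_r}$ in $F$ has image $(-1)^rD_{k_r}\cdots D_{k_1}P_m$ in $M$. Up to longer words, $(E^{-1})_i$ is $-H_i$ for even $i>0$, and $P_k$ is $H_k$. So by \eqref{eq:Dk}, this image is
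\[ \pm H_{m-k_1}H_{k_1-k_2}\cdots H_{k_{r-1}-k_r}H_{k_r}+\text{longer words},\]
where the leading word is $H_m$ if $r=0$. Different monomials give different leading words, so the coefficients are linearly independent.
\end{proof}

We close with two questions that these results leave open. Theorems \ref{thm:turn} and \ref{thm:number} exclude the turning number and the oriented peak numbers in $F_4$, $H_4$ and the groups of type E. We have not excluded a modified statistic, in the spirit of $\pk_D$, that gives a commutative algebra for one of these groups. Also, Theorem \ref{thm:set} lists the algebras of class sums that contain the peak sums and lie in $\Sol(W)$ in every case but one. We do not know the full list for the linear orientation of type A.

\end{document}
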